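\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\sub}[1]{\medskip\noindent\textbf{#1}\hspace{0.5em}}
\newtheorem{Thm}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\NN}{\mathcal N}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spf}{sf}
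\DeclareMathOperator{\LGr}{LGr}

\title{Family index and non-unitary dynamics\\ for time-dependent boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the $K^1$ index of a family of semibounded self-adjoint operators
is an obstruction to unitary Schr\"odinger dynamics.
Every eigenvalue that escapes to $-\infty$ carries a solution which disappears in finite time.
For a class of operators that includes quantum graphs and point interactions,
we prove that there is no other obstruction:
a smooth path of self-adjoint boundary conditions defines a well posed Schr\"odinger equation
if and only if the operators have a common lower bound.
If the bound fails at finitely many times, the propagator is a Fredholm contraction,
and for a loop its index is minus the spectral flow.
For a family of decreasing loops, the lost states form a vector bundle which represents the family index.
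The proofs split solutions into parts of positive and negative time frequency.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

\sub{Paths of unbounded operators.}
Let $H$ be a separable complex Hilbert space.
We call a family $A_t$, $t\in\R$, of self-adjoint operators on $H$ a \emph{smooth path}
if the resolvent $S_t=(A_t-i)^{-1}$ is infinitely differentiable in the operator norm.
This is the smooth counterpart of graph continuity.
Both the domain and the form domain of $A_t$ may change with $t$.

\sub{Schr\"odinger equation.}
Put $D=i\,d/dt$ and consider the equation
\begin{equation}\label{eq:S}
 D\psi=A_t\psi
\end{equation}
on a compact interval $I=[a,b]$.
A \emph{solution} is a weakly continuous function $\psi\colon I\to H$
such that $S_t(D-i)\psi=\psi$ in the sense of distributions.

Let $\ZZ^-(I)$ be the space of solutions with $\psi(b)=0$,
and $\ZZ^+(I)$ the space of solutions with $\psi(a)=0$.
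We call these solutions \emph{lost} and \emph{created}, respectively.
The equation is \emph{well posed} on $I$ if both spaces are zero.
In our setting solutions exist for all initial data,
and a well posed equation is solved by a strongly continuous unitary propagator
(Proposition \ref{prop:exist}).
A nonzero lost solution also obstructs classical solvability:
the initial values of classical solutions fail to be dense (Remark \ref{rem:classical}).

\sub{Time-dependent boundary conditions.}
The self-adjoint boundary conditions for a symmetric operator with deficiency indices $(n,n)$
form a connected manifold, diffeomorphic to the unitary group $U(n)$.
Paths in this manifold can cut and reconnect the edges of a metric graph,
and were proposed as models of topology change in quantum mechanics \cite{BBMS,AIM,SWX}.
A family of such boundary conditions parametrized by a space $X$ has an index in $K^1(X)$,
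which Prokhorova \cite{P} computed in terms of the boundary conditions themselves.

This raises two questions.
Which paths define a unitary evolution?
And what does the index say about that evolution?
The standard existence theorem of Kisy\'nski \cite{K} needs a constant form domain; see also \cite{BLP}.
Time-dependent point interactions with finite coupling parameters go back to \cite{SY}.
For changing topology, \cite{PBI} gives sufficient conditions:
a common lower bound, together with hypotheses on the whole eigenbasis of $A_t$.
The relation of topology change to spectral flow and index theory is raised as a question in \cite{SWX}.

\sub{An example.}
Let $A_t=-d^2/dr^2$ on the half-line $r>0$, with the boundary condition $u(0)=tu'(0)$.
This is a smooth path, and for $t<0$ the operator $A_t$ has the eigenvalue $-1/t^2$.
The function
\[ \psi(t,r)=|t|^{-1/2}\exp\Big(\frac rt+\frac{i(r^2-4)}{4t}\Big),\qquad t<0, \]
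satisfies \eqref{eq:S}, has constant norm, and tends weakly to zero as $t\to0$.
Extended by zero, it is a lost solution.
It comes from the well known scaling transformation for potentials that contract linearly in time, cf.\ \cite{BK}.
Our first theorem shows that the phenomenon needs no such symmetry.

\sub{Eigenvalues at infinity.}
We call a smooth path \emph{admissible} if each $A_t$ is bounded below and each $S_t-S_0$ is compact.
A time $t_0\in I$ is \emph{singular} if the operators $A_t$
have no common lower bound on any neighborhood of $t_0$ in $I$.

Choose a level below the spectrum of $A_{t_0}$,
and let $\nu(t)$ be the number of eigenvalues of $A_t$ below this level, counted with multiplicity.
These eigenvalues tend to $-\infty$ as $t\to t_0$.
If $\nu$ has a constant value $m^-(t_0)$ just before $t_0$,
we say that $m^-(t_0)$ eigenvalues \emph{escape} at $t_0$.
If it has a constant value $m^+(t_0)$ just after $t_0$, we say that $m^+(t_0)$ eigenvalues \emph{arrive}.
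If $I$ contains finitely many singular times, put
\[ m^-(I)=\sum_{a<t\le b}m^-(t),\qquad m^+(I)=\sum_{a\le t<b}m^+(t). \]
Otherwise put $m^-(I)=m^+(I)=\infty$.

\begin{Thm}\label{Thm:general}
Let $A_t$ be an admissible path.
If \eqref{eq:S} is well posed on $I$, then the operators $A_t$, $t\in I$, have a common lower bound.
If $I$ contains finitely many singular times, then $\dim\ZZ^\pm(I)\ge m^\pm(I)$.
\end{Thm}

\begin{cor*}
Let $A=(A_x)$ be a smooth family of self-adjoint operators with compact resolvent,
each bounded below, parametrized by a closed manifold $X$.
If $\ind A\ne0$ in $K^1(X)$, then \eqref{eq:S} fails to be well posed along some smooth path in $X$.
It fails along every loop with nonzero spectral flow.
\end{cor*}

We prove both statements in Section \ref{sec:lost}.

\sub{Self-adjoint extensions.}
Let now $A$ be a closed densely defined symmetric operator which is bounded below
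and has finite deficiency indices $(n,n)$, $n\ge1$.
As in \cite{P}, we write $\VV=\dom A^*/\dom A$ for the space of boundary values,
normed as a quotient of the graph of $A^*$, and $\gamma\colon\dom A^*\to\VV$ for the trace map.
The self-adjoint extensions $A_L$ correspond to the Lagrangian subspaces $L\in\LGr(\VV)$.
Every smooth path $L_t$ in $\LGr(\VV)$ gives an admissible path $A_t=A_{L_t}$.

We need one condition on $A$ at large positive energies. Put
\[ h(\tau)=\inf\big\{\|\xi\|^2+\|(A^*-\tau)\xi\|^2 \;:\; \xi\in\dom A^*,\ \|\gamma\xi\|=1\big\}. \]
By analogy with the criterion for Jacobi matrices, we call $A$ a \emph{Carleman type operator} if
\begin{equation}\label{eq:Carleman}
 \int_0^\infty h(\tau)\,d\tau=\infty .
\end{equation}
Section \ref{sec:examples} verifies this condition for every $A$ with $n=1$,
for Schr\"odinger operators on finite metric graphs,
and for point interactions in domains of $\R^2$ and $\R^3$.

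\begin{Thm}\label{Thm:exact}
Let $A$ be a Carleman type operator and $L_t$ be an arbitrary smooth path in $\LGr(\VV)$. Then
\[ \dim\ZZ^-(I)=m^-(I),\qquad \dim\ZZ^+(I)=m^+(I). \]
In particular, \eqref{eq:S} is well posed on $I$ if and only if
the operators $A_t$, $t\in I$, have a common lower bound.
\end{Thm}

No transversality is assumed, and the form domain may jump infinitely often.
For example, cut an edge of a graph by a $\delta$-interaction of strength $\pm\tan t$, $0\le t\le\pi/2$.
The two paths have the same endpoints.
The first gives a unitary evolution, and the second destroys exactly one state.

For a graph continuous family of operators bounded below, a locally uniform lower bound is equivalent,
by functional calculus, to norm continuity of $A_t(1+A_t^2)^{-1/2}$.
So the well posed paths in Theorem \ref{Thm:exact} are exactly the Riesz continuous ones.
We do not know whether \eqref{eq:Carleman} can be dropped.

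\sub{Index of the propagator.}
When there are finitely many singular times, as for every real analytic path $L_t$,
the equation still has a distinguished evolution.

\begin{Thm}\label{Thm:index}
In the setting of Theorem \ref{Thm:exact}, suppose that $I$ contains finitely many singular times.
For all $s\in I$ and $v\in H$ there is exactly one solution $t\mapsto U(t,s)v$ on $[s,b]$
which starts at $v$ and is norm continuous from the right.
The operators $U(t,s)$ are Fredholm contractions, $U(t,s)U(s,r)=U(t,r)$, and
\[ \ind U(b,a)=m^-(I)-m^+(I). \]
If $L_a=L_b$, then
\[ \ind U(b,a)=-\spf(A_t), \]
where $\spf$ is the spectral flow through any level below the essential spectrum.
\end{Thm}

Theorems \ref{Thm:exact} and \ref{Thm:index} are proved in Section \ref{sec:high}.

\sub{Families of loops.}
Suppose that the extensions $A_L$ have compact resolvent.
The index of a family of them is the homotopy class of the Cayley transforms
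$\kappa(A_L)=(A_L-i)(A_L+i)^{-1}$ in the group $\mathcal U_K$ of unitaries $u$ with $u-1$ compact.
Let $S^1=\R/\mathbb Z$, and let
\[ \beta\colon K^0(X)\to K^1(X\times S^1) \]
be the Bott map. It takes the range of a family $P_x$ of finite rank projections
to the class of $\exp(2\pi itP_x)$, and it is injective by Bott periodicity.

We call a path $L_t$ \emph{decreasing} if $\kappa=\kappa(A_{L_t})$ makes $i\kappa^{-1}\dot\kappa$
a nonnegative operator of rank $n$ for all $t$.
Along such a path no eigenvalue increases, and singular times are isolated.

\begin{Thm}\label{Thm:family}
Let $A$ be a Carleman type operator whose self-adjoint extensions have compact resolvent,
and let $X$ be a compact metrizable space.
Let $L_{x,t}$, $t\in S^1$, be a family of smooth decreasing loops,
continuous in $x\in X$ with all derivatives in $t$, such that $L_{x,0}$ does not depend on $x$.
Then the monodromy operators $U_x=U_x(1,0)$ are coisometries,
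their kernels form a vector bundle over $X$, and
\[ \ind A_L=-\beta\,[\ker U]\in K^1(X\times S^1). \]
\end{Thm}

The proof is in Section \ref{sec:family}.
By \cite{P}, the left side is the index of the pair formed by $L$ and the Cauchy data space of $A$.
So the class of the bundle of lost states can be read off from the boundary conditions.
For instance, let $P_x$ be a family of projections in $\ker(A^*-i)$.
The loops with Cayley transforms $\kappa(A_{L_0})u_{x,t}$,
where $u_{x,t}=\exp(-2\pi it(1+P_x))$ on this subspace and $u_{x,t}=1$ on its orthogonal complement,
are decreasing and have $[\ker U]=n+[\ran P]$.

\sub{Related results.}
B\"ar and Strohmaier \cite{BS}, and van den Dungen and Ronge \cite{DR},
identify the spectral flow with the index of a corner of the propagator.
There the domain is constant and the propagator itself is unitary.
A stationary relative of our example is the Laplacian with a Robin condition that degenerates
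at one boundary point, which fails to be self-adjoint \cite{BD,MR}.
The link between large negative eigenvalues and the Maslov cycle in the space of boundary conditions
is described in \cite{AIM}.

\sub{Passing to frequencies.}
Adiabatic estimates are hard to apply here, since an escaping eigenvalue
crosses infinitely many energy scales in finite time, at an arbitrary rate.
We use the spectral projections of $D$ in place of those of $A_t$.

Locally the equation reads $R(t)D\psi=\psi$, where $R(t)=A_t^{-1}$ is bounded and smooth.
The commutator of $R$ with the projection onto negative frequencies is a smoothing Hankel operator.
So the two frequency parts of a solution satisfy the equation separately, up to square integrable errors.
A compactness argument shows that the negative part follows the escaping eigenvalues,
which gives Theorem \ref{Thm:general}.
Condition \eqref{eq:Carleman} makes the positive part norm continuous,
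and the negative part extends holomorphically to a half-plane.
Together these two facts keep solutions away from energy $+\infty$, which gives the other theorems.

\section{Local model}\label{sec:model}

All paths below are admissible. Inner products are linear in the first argument.

\sub{Inverse operators.}
Fix a time $t_0$. Adding a constant to all $A_t$ multiplies solutions by a scalar phase,
so after a translation of $t$ we may assume that $t_0=0$ and $A_0\ge1$.
Fix a real $\chi\in C_c^\infty(\R)$ with $\chi(t)=t$ on $[-1,1]$. For small $\delta>0$ put
\[ R(t)=\delta^{-1}A_{\delta\chi(t)}^{-1},\qquad B(t)=R(t)-R(0). \]
We call $R$ a \emph{local model} at $t_0$.
The operators $R(t)$ are bounded, self-adjoint and injective, $R(0)\ge0$, and $B(t)$ is compact.
The function $B$ is supported in $\supp\chi$,
and it is bounded with all its derivatives \emph{uniformly in} $\delta$.

In a local model we use the rescaled time and write $A_t$ for $R(t)^{-1}$.
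By the resolvent identity, solutions on $[-\delta,\delta]$ become
solutions of $RD\psi=\psi$ on $[-1,1]$. Equivalently,
\begin{equation}\label{eq:int}
 R(t)\psi(t)-R(s)\psi(s)=\int_s^t(\dot R(r)-i)\psi(r)\,dr .
\end{equation}
In particular, solutions on adjacent intervals which agree at the common endpoint can be joined.

Conjugating by an antiunitary operator and replacing $t$ by $-t$ preserves our hypotheses,
and exchanges $\ZZ^-,m^-$ with $\ZZ^+,m^+$. We refer to this as \emph{time reversal}.

\sub{Counting function.}
Let $\nu(t)$ be the number of negative eigenvalues of $R(t)$.
It is finite, because $B(t)$ is compact and $A_t$ is bounded below.
As $t'\to t$, the negative eigenvalues of $R(t)$ persist,
and any further negative eigenvalues of $R(t')$ tend to zero.
Hence $\nu$ is lower semicontinuous, and it is locally constant exactly at the non-singular times.
If $\nu=k$ just before $t$, then $m^-(t)=k-\nu(t)$.

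\sub{Existence of solutions.}
\begin{lem}\label{lem:limit}
Let $R_j\to R$ in the $C^1$ norm on a compact interval, where $R_j$ need not be self-adjoint.
Let $\psi_j$ be uniformly bounded solutions of \eqref{eq:int} for $R_j$.
Then there are a solution $\psi$ for $R$ and a subsequence along which
$\psi_j(t_j)\to\psi(t)$ weakly whenever $t_j\to t$.
\end{lem}

\begin{proof}
The functions $R_j\psi_j$ are uniformly Lipschitz.
By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly in the weak topology of a ball.
Then $\bra{\psi_j(t_j),R(t)v}$ converges for every $v$, to a limit that depends only on $t$ and $v$.
Since $R(t)$ has dense range, $\psi_j(t_j)$ has a weak limit $\psi(t)$.
The function $\psi$ is weakly continuous, and \eqref{eq:int} passes to the limit.
\end{proof}

\begin{prop}\label{prop:exist}
For all $s\in I$ and $v\in H$ there is a solution on $I$ with $\psi(s)=v$ and $\|\psi(t)\|\le\|v\|$.
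If the equation is well posed, every solution is norm continuous and has constant norm.
\end{prop}

\begin{proof}
In a local model, solve $D\psi=(R+i\eps)^{-1}\psi$ forward in time.
The generator is bounded and has nonpositive imaginary part, so the norm does not increase.
Let $\eps\to0$ using Lemma \ref{lem:limit}.
Finitely many such steps cover $[s,b]$, and time reversal handles $[a,s]$.

If the equation is well posed, a solution is determined by its value at any one time.
So $\|\psi(t)\|\le\|\psi(s)\|$ for all $s,t$.
A weakly continuous function of constant norm is norm continuous.
\end{proof}

For $a<b<c$, the restriction map $\ZZ^-([a,c])\to\ZZ^-([b,c])$ is therefore surjective.
Its kernel is $\ZZ^-([a,b])$. Thus \emph{$\dim\ZZ^\pm$ is additive under subdivision of the interval}.

\section{Positive and negative frequencies}\label{sec:freq}

\sub{Commutators.}
Let $\HH^s$ be the Sobolev space of $H$-valued functions on $\R$, with norm $\|\cdot\|_s$.
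A norm without a subscript is taken in $H$.
We use the unitary Fourier transform that turns $D$ into multiplication by $\tau$.
Let $\Pi_+$ and $\Pi_-$ be the projections onto $\tau>0$ and $\tau<0$.

For a bounded function $\rho$, the commutator $[\rho(D),R]=[\rho(D),B]$ has the Fourier kernel
\begin{equation}\label{eq:kernel}
 (2\pi)^{-1/2}\big(\rho(\tau)-\rho(\sigma)\big)\hat B(\tau-\sigma).
\end{equation}
Suppose that $\rho$ is constant near $+\infty$ and constant near $-\infty$.
Then $|\tau|+|\sigma|\le|\tau-\sigma|+C$ on the support of the kernel.
So the kernel decays rapidly, and the commutator is bounded from $\HH^{-k}$ to $\HH^k$ for every $k$.
The same holds with a scalar function from $C_c^\infty(\R)$ in place of $B$.

\sub{Splitting of approximate solutions.}
\begin{lem}\label{lem:split}
Let $z\in\C$ and $\eta,f\in\HH^0$. Suppose that $\eta=(R+z)\phi$, where $\phi=D\eta-f$. Put
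\[ \phi_\pm=\Pi_\pm\phi,\qquad \eta_\pm=(R+z)\phi_\pm,\qquad f_\pm=D\eta_\pm-\phi_\pm . \]
Then $\eta=\eta_++\eta_-$ and
\[ \|\eta_\pm-\Pi_\pm\eta\|_1+\|f_\pm-\Pi_\pm f\|_0\le C\big(\|\eta\|_{-1}+\|f\|_{-1}\big), \]
where $C$ depends neither on $z$ nor on $\delta$.
\end{lem}

\begin{proof}
We have $\eta_\pm=\Pi_\pm\eta-[\Pi_\pm,B]\phi$ and $f_\pm=\Pi_\pm f-D[\Pi_\pm,B]\phi$.
The commutator is bounded from $\HH^{-2}$ to $\HH^1$, uniformly in $\delta$.
\end{proof}

\section{Lost solutions}\label{sec:lost}

\begin{prop}\label{prop:lower}
If $m$ eigenvalues escape at $t_0$, then $\dim\ZZ^-([s,t_0])\ge m$ for every $s<t_0$.
\end{prop}

\begin{proof}
Take a local model at $t_0$ with $\nu=m\ge1$ on $[-1,0)$.
By additivity it suffices to treat the interval $[-1,0]$ of the model.

\emph{Step 1: construction.}
Choose $t_j\uparrow0$, $j\ge2$.
Choose $0<\eps_j<1/j$ so that, for $-1\le t\le t_j$,
all negative eigenvalues of $R(t)$ are at most $-(j+1)\eps_j$. Put
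\[ z_j=\eps_j+i\eps_j^3,\qquad T_j(t)=(R(t)+z_j)^{-1}. \]
Then $\Im T_j\le0$ everywhere, and $\Im T_j\ge-\eps_j$ on $[-1,t_j]$.
So the evolution of $D\psi=T_j\psi$ is contractive forward in time,
and has norm at most $2$ backward in time within $[-1,t_j]$.

Let $V_j$ be an isometry of $\C^m$ onto the negative spectral subspace of $R(t_j)$.
For $c\in\C^m$, solve $D\psi_j=T_j\psi_j$ on $[-1,1]$ with $\psi_j(t_j)=V_jc$.
By Lemma \ref{lem:limit}, along a subsequence $\psi_j$ converges weakly to a solution $\psi$
depending linearly on $c$. The function $y_j=(R+z_j)\psi_j$ satisfies
\begin{equation}\label{eq:y}
 Dy_j=\psi_j+i\dot R\psi_j=T_jy_j+i\dot R\psi_j,\qquad y_j(t_j)\to0 .
\end{equation}
In particular $R(0)\psi(0)=0$, so $\psi(0)=0$.
It remains to show that $c\mapsto\psi|_{[-1,0]}$ is injective.
Suppose that $|c|=1$ and $\psi=0$ on $[-1,0]$.

\emph{Step 2: low frequencies are small.}
Since $\dot R(t)$ is compact, $\dot R\psi_j\to\dot R\psi$ pointwise in norm, and
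\[ \omega=\omega(\delta)=\sup_{0\le t\le\delta}\|\dot R(t)\psi(t)\|\to0\quad\text{as }\delta\to0 . \]
Duhamel's formula for \eqref{eq:y} shows that $y_j\to0$ uniformly on $[-1,t_j]$,
and that $\limsup_j\sup_{|t|\le\delta}\|y_j(t)\|\le2\delta\omega$.

Pass to the local model that is shorter by the factor $\delta$.
This replaces $\psi_j(t)$, $y_j(t)$, $z_j$, $t_j$ by
$\psi_j(\delta t)$, $\delta^{-1}y_j(\delta t)$, $z_j/\delta$, $t_j/\delta$.
We keep the old notation. Constants denoted by $C$ will not depend on $\delta$ or $j$.
For $\theta\in C_c^\infty(-1,1)$, the identity $\psi_j=Dy_j-i\dot R\psi_j$ now gives
\begin{equation}\label{eq:low}
 \limsup_j\|\theta\psi_j\|_{-1}\le C_\theta\,\omega,
 \qquad \lim_j\|\theta\psi_j\|_{-1}=0\ \text{ if }\supp\theta\subset(-1,0).
\end{equation}

\emph{Step 3: negative frequencies are small.}
Fix such a $\theta$ with $\theta=1$ on $[-1/2,1/2]$.
Apply Lemma \ref{lem:split} to $\eta_j=\theta\psi_j$, $f_j=i\dot\theta\psi_j$ and $z=z_j$.
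The function $\xi_j=(\eta_j)_-$ is smooth, and
\begin{equation}\label{eq:xi}
 D\xi_j=T_j\xi_j+g_j,\qquad \|\xi_j\|_0+\|g_j\|_0\le C,\qquad
 \limsup_j\|\xi_j-\Pi_-\eta_j\|_1\le C\omega .
\end{equation}
Let $0<\sigma<1/4$, and choose a real $\theta_1\in C_c^\infty(-1/2,0)$ equal to $1$ on $[-2\sigma,-\sigma]$.
Since $[\Pi_-,\theta_1]$ is smoothing, \eqref{eq:low} and \eqref{eq:xi} give
\[ \theta_1\xi_j=p_j+r_j,\qquad p_j=\Pi_-(\theta_1\psi_j),\qquad \limsup_j\|r_j\|_1\le C_\sigma\omega . \]
On $\supp\theta_1$ the operators $\Re T_j$ are bounded below uniformly for large $j$.
By \eqref{eq:xi}, the sequence $\bra{D(\theta_1\xi_j),\theta_1\xi_j}$ is bounded below,
and hence so is $\bra{Dp_j,p_j}$. These bounds may depend on $\delta$ and $\sigma$.
As $p_j$ has only negative frequencies, it is bounded in $\HH^{1/2}$.
By \eqref{eq:low} it tends to zero in $\HH^{-1}$, and therefore in $\HH^0$.

So there are $s_j\in[-2\sigma,-\sigma]$ with $\limsup_j\|\xi_j(s_j)\|\le C_\sigma\omega$.
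Forward contractivity gives $\|\xi_j(t)\|\le\|\xi_j(s_j)\|+C\sqrt\sigma$ for $|t|\le\sigma$. Hence
\begin{equation}\label{eq:small}
 \limsup_j\ \sup_{|t|\le\sigma}\|\Pi_-\eta_j(t)\|\le C_\sigma\omega+C\sqrt\sigma .
\end{equation}

\emph{Step 4: negative frequencies are not small.}
There is a unit eigenvector $e_j$ of $R(t_j)$, with eigenvalue $-\lambda_j<0$,
such that $|\bra{\psi_j(t_j),e_j}|\ge m^{-1/2}$.
We have $\lambda_j\to0$ and $z_j/\lambda_j\to0$.
Also $R(0)e_j\to0$, so $e_j\to0$ weakly and $\sup_t\|\dot R(t)e_j\|\to0$.

Put $u_j(s)=\bra{\psi_j(t_j+\lambda_js),e_j}$.
Integrate \eqref{eq:y} from $t_j$ to $t_j+\lambda_js$, pair with $e_j$, and divide by $\lambda_j$. This gives
\[ u_j(s)-u_j(0)=i\int_0^su_j+o(1), \]
locally uniformly in $s$. By Gronwall's inequality, $u_j(s)=u_j(0)e^{is}+o(1)$ locally uniformly.

Fix $w\in C_c^\infty(-\infty,0)$ with $w(-1)=1$.
The operator $w(\lambda_jD)$ is convolution with $\lambda_j^{-1}k(t/\lambda_j)$ for a Schwartz function $k$,
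and $w(D)e^{is}=e^{is}$. Therefore
\[ \bra{(w(\lambda_jD)\eta_j)(t_j),e_j}=u_j(0)+o(1). \]
The left side does not change if $\eta_j$ is replaced by $\Pi_-\eta_j$.
After this replacement, the part of the convolution coming from $|t|>\sigma$ tends to zero,
because $\Pi_-\eta_j$ is bounded in $\HH^0$. So \eqref{eq:small} gives
\[ m^{-1/2}\le\|k\|_{L^1}\big(C_\sigma\omega(\delta)+C\sqrt\sigma\big). \]
Taking first $\sigma$ and then $\delta$ small, we get a contradiction.
\end{proof}

\sub{Proof of Theorem \ref{Thm:general}.}
The inequalities follow from Proposition \ref{prop:lower}, additivity and time reversal.

Suppose that there is no common lower bound on $I$.
Then the closed set $\Sigma\subset I$ of singular times is nonempty.
Work in a local model at one of its points.
The sets $\{\nu\le k\}$ are closed, so by Baire's theorem there is an interval $J$, open in $I$,
such that $J\cap\Sigma$ is nonempty and $\nu$ is bounded on it.
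Let $s\in J\cap\Sigma$ be a point where $\nu$ takes its largest value $k$ on this set.
Shrink $J$ around $s$ so that $\nu\ge k$ on $J$. Then $\nu=k$ on $J\cap\Sigma$.

Since $s$ is singular, $\nu(t)>k$ for some $t\in J$.
Let $t_0$ be the first point of $\Sigma$ on the way from $t$ to $s$.
Then $\nu$ is constant between $t$ and $t_0$, so $\nu(t)-k>0$ eigenvalues escape or arrive at $t_0$.
By Proposition \ref{prop:lower}, the equation is not well posed. \hfill$\square$

\sub{Proof of the Corollary.}
Write
\begin{equation}\label{eq:g}
 \kappa(\lambda)=\exp(-2\pi i\,g(\lambda)),\qquad g(\lambda)=\pi^{-1}\arg(\lambda+i),
\end{equation}
so that $g(-\infty)=1$ and $g(+\infty)=0$.
If the operators $A_x$ have a common lower bound, then $g(A_x)$ is a continuous family of compact operators.
Then $\exp(-2\pi is\,g(A_x))$, $0\le s\le1$, contracts the Cayley transform, and the index vanishes.
For $X=S^1$ the index is the spectral flow, so Theorem \ref{Thm:general} gives the claim about loops.

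In general, a nonzero index gives a convergent sequence $x_j$ along which the lowest eigenvalue tends to $-\infty$.
A sufficiently fast subsequence, together with its limit, lies on a smooth path.
Theorem \ref{Thm:general} applies to this path. \hfill$\square$

\section{Howland operator}\label{sec:Howland}

\sub{Minimal and maximal operators.}
Following Howland \cite{H}, we regard $D-A_t$ as an operator in $\HH^0$. In a local model define
\[ \dom K=R\,\HH^1,\qquad K(R\phi)=D(R\phi)-\phi . \]
This operator is densely defined and symmetric.
By the definition of the adjoint, $K^*\eta=f$ means that $\eta,f\in\HH^0$ and $\eta=R\phi$, where $\phi=D\eta-f$.
We write $\phi_\eta$ for this $\phi$.
By Lemma \ref{lem:split} with $z=0$, the maps $\eta\mapsto\eta_\pm$ preserve $\dom K^*$.
If $\psi$ is a solution on $[-1,1]$ and $\theta\in C_c^\infty(-1,1)$, then $K^*(\theta\psi)=i\dot\theta\psi$.

For $\eta\in\dom K$ we have
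\begin{equation}\label{eq:energy}
 \frac d{dt}\|\eta(t)\|^2=2\Im\bra{K\eta(t),\eta(t)} .
\end{equation}
Hence $\sup_t\|\eta(t)\|^2\le2\|\eta\|_0\|K\eta\|_0$.
So the elements of the domain of the closure $\bar K$ are norm continuous and satisfy \eqref{eq:energy}.

\begin{rem}\label{rem:classical}
Let $\zeta$ be a classical solution, that is, a $C^1$ function with $\zeta(t)\in\dom A_t$ and $D\zeta=A_t\zeta$.
Then $\theta\zeta=R\phi$ with $\phi\in\HH^0$.
Mollifying $\phi$ and using Friedrichs' lemma, we get $\theta\zeta\in\dom\bar K$.
It follows that $\bra{\psi(t),\zeta(t)}$ is constant for every solution $\psi$.
So the value $\psi(s)$ of a lost solution is orthogonal to the initial values of all classical solutions on $[s,b]$.
\end{rem}

\sub{Boundary values.}
From now until Section \ref{sec:examples}, $A_t=A_{L_t}$ for a Carleman type operator $A$.
In a local model $A$ is shifted and rescaled along with $A_t$, which preserves \eqref{eq:Carleman}.
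Let $Q$ be the orthogonal projection onto the $n$-dimensional space $\NN=\ker A^*$.
All the operators $R(t)$ agree on $\ran A=\NN^\perp$, so $B=QBQ$.

We call a positive function $k$ on $\R$ a \emph{weight} if
\[ k(\tau)\le(1+|\tau-\sigma|)^2k(\sigma)\quad\text{for all }\tau,\sigma, \]
and if $\int k(\tau)\|Q\hat\phi_\eta(\tau)\|^2d\tau<\infty$ for every $\eta\in\dom K^*$.

\begin{lem}\label{lem:weight}
If some weight is not integrable near $+\infty$, then $\eta_+\in\dom\bar K$ for every $\eta\in\dom K^*$.
The same holds for $-\infty$ and $\eta_-$.
\end{lem}

\begin{proof}
Put $\rho_j(\tau)=1$ for $\tau\le j$, and $\rho_j(\tau)=\max(0,1-\int_j^\tau k)$ for $\tau>j$.
This function vanishes near $+\infty$. We also write $\rho_j$ for $\rho_j(D)$.
Both $\rho_j\phi_+$ and $\rho_j\eta_+=R\rho_j\phi_++[\rho_j,B]\phi_+$ lie in $\HH^1$.
So for $\zeta\in\dom K^*$ we may integrate by parts:
\[ \bra{\rho_jK^*\eta_+,\zeta}-\bra{\rho_j\eta_+,K^*\zeta}
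 =\bra{\rho_jR\phi_+,\phi_\zeta}-\bra{\rho_j\phi_+,R\phi_\zeta}
 =\bra{[\rho_j,B]Q\phi_+,Q\phi_\zeta}. \]
We have
\[ |\rho_j(\tau)-\rho_j(\sigma)|\le\Big|\int_\sigma^\tau k\Big|\le(1+|\tau-\sigma|)^3\sqrt{k(\tau)k(\sigma)} . \]
By \eqref{eq:kernel}, Young's inequality and dominated convergence, the commutator term tends to zero.
Thus $\bra{K^*\eta_+,\zeta}=\bra{\eta_+,K^*\zeta}$ for all $\zeta\in\dom K^*$,
that is, $\eta_+\in\dom K^{**}$. The second statement is proved in the same way.
\end{proof}

\begin{prop}\label{prop:plus}
For every $\eta\in\dom K^*$ we have $\eta_+\in\dom\bar K$.
\end{prop}

\begin{proof}
It suffices to show that $h$ is a weight.
The first requirement follows from the definition of $h$ and the triangle inequality.

Let $K^*\eta=f$ and $\phi=\phi_\eta$.
Then $\hat\eta=R(0)\hat\phi+\widehat{B\phi}$, and the last term takes values in $\NN$.
So, for almost every $\tau$,
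\[ \hat\eta(\tau)\in\dom A^*,\qquad A^*\hat\eta(\tau)=\hat\phi(\tau),\qquad
   (A^*-\tau)\hat\eta(\tau)=-\hat f(\tau). \]
The operator $QA^*$ vanishes on $\dom A$, so $\|Q\hat\phi\|\le\|\gamma\hat\eta\|$.
Hence $h\|Q\hat\phi\|^2\le\|\hat\eta\|^2+\|\hat f\|^2$, which is integrable.
\end{proof}

\begin{prop}\label{prop:regular}
If $R(t)\ge0$ for all $t$, then $K$ is essentially self-adjoint.
Consequently, solutions have constant norm on every open interval without singular times.
\end{prop}

\begin{proof}
Let $K^*\eta=f$ and $\phi=\phi_\eta$.
Choose $\rho\in C_c^\infty(-\infty,1)$ with $0\le\rho\le1$, $\rho=1$ on $[-j,0]$,
and $|\rho'(\tau)|\le C/(1+|\tau|)$, where $C$ does not depend on $j$. Then
\[ \Re\bra{\eta,\rho^2\phi}=\bra{R\rho\phi,\rho\phi}+\tfrac12\bra{[\rho,[\rho,B]]\phi,\phi}. \]
The first term on the right is nonnegative.
The second is at most $C\|\phi\|_{-1}^2$ in absolute value, since
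\[ |\rho(\tau)-\rho(\sigma)|^2\le\frac{C(1+|\tau-\sigma|)^4}{(1+|\tau|)(1+|\sigma|)} . \]
Substituting $\phi=D\eta-f$ on the left and letting $j\to\infty$,
we get $\int_{-\infty}^0|\tau|\,\|\hat\eta\|^2d\tau<\infty$.

So the function equal to $(1+|\tau|)^{-1}$ for $\tau\le0$ and to $(1+\tau)^{-2}$ for $\tau\ge0$ is a weight.
By Lemma \ref{lem:weight}, $\eta_-\in\dom\bar K$.
Together with Proposition \ref{prop:plus}, this gives $K^*=\bar K$.

At a non-singular time, a sufficiently short local model has $R\ge0$.
The last claim follows from \eqref{eq:energy} applied to $\theta\psi$.
\end{proof}

\section{Index formula for the propagator}\label{sec:high}

\sub{Frequency and energy.}
Fix a local model and a solution $\psi$ on $[-1,1]$ with $\|\psi(t)\|\le1$.
Put $\eta=\theta\psi$, where $\theta\in C_c^\infty(-1,1)$ is fixed and equals $1$ on $[-1/2,1/2]$.
By Proposition \ref{prop:plus}, $\eta_+$ is norm continuous and bounded by a constant $C$.
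By Lemma \ref{lem:split}, the functions $\eta_-$ and $\Pi_\pm\eta$ are then weakly continuous
and bounded by a constant as well.

Let $E_t^+(\Lambda)$ and $E_t^-(\Lambda)$ be the spectral projections of $A_t$
for $(\Lambda,\infty)$ and $(-\infty,-\Lambda)$.
The constants in this section depend only on $A$ and on bounds for $R$ and its derivatives.

\begin{lem}\label{lem:point}
There is a function $\eps(\Lambda)$, tending to zero as $\Lambda\to\infty$,
such that for all $s$ and all $\psi$ as above
\[ \|E_s^+(\Lambda)\eta_-(s)\|\le\eps(\Lambda),\qquad \|E_s^-(\Lambda)\eta_+(s)\|\le\eps(\Lambda). \]
\end{lem}

\begin{proof}
Let $e_1,\dots,e_n$ be an orthonormal basis of $\NN$, and put
\[ \eps_0(\Lambda)=\sup_{L\in\LGr(\VV)}\ \sum_k\|1_{\{|\lambda|>\Lambda\}}(A_L)e_k\|. \]
This tends to zero, by Dini's theorem applied to the continuous functions
$L\mapsto\|A_L^2(A_L^2+\Lambda^2)^{-1}e_k\|$ on the compact space $\LGr(\VV)$.

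Put $\xi=\Pi_-\eta$ and $f=K^*\eta$.
The difference $\xi-\eta_-=[\Pi_-,B]\phi_\eta$ is bounded and takes values in $\NN$,
so it suffices to estimate $E_s^+(\Lambda)\xi(s)$. We have
\[ \xi-R(s)D\xi=-R(s)\Pi_-f+F,\qquad F=(R-R(s))(D\xi-\Pi_-f)+[\Pi_-,B]\phi_\eta, \]
and $F$ takes values in $\NN$.

Let $p_y(t)=y/\pi(t^2+y^2)$ be the Poisson kernel, and write $u_y=\int p_y(t-s)u(t)\,dt$ for $u\in\HH^{-1}$.
Since $\xi$ has only negative frequencies, $(D\xi)_y=\partial_y\xi_y$. Moreover,
\[ \|(\Pi_-f)_y\|\le Cy^{-1/2},\qquad \|F_y\|\le C . \]
The first bound is the Cauchy--Schwarz inequality.
For the second, recall that $\|R(t)-R(s)\|\le C\min(1,|t-s|)$.
After integration by parts, the term containing $D\xi$ is at most
$C\sup\|\xi\|\int(|tp_y'|+p_y)\,dt\le C$.
The term containing $f$ is bounded because $\min(1,|t|)\,p_y(t)$ is bounded in $L^2$ uniformly in $y$.

Let $w\in\ran E_s^+(\Lambda)$ be a unit vector. Then
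\[ \frac d{dy}\bra{\xi_y,e^{-yA_s}w}=\bra{(\Pi_-f)_y,e^{-yA_s}w}-\bra{F_y,A_se^{-yA_s}w}. \]
Integrate over $0<y<\infty$.
The function being differentiated tends to $\bra{\xi(s),w}$ as $y\to0$, and to zero as $y\to\infty$.
The first term on the right contributes at most $C\Lambda^{-1/2}$.
By the spectral theorem and the identity $\int_0^\infty\lambda e^{-y\lambda}dy=1$,
\[ \int_0^\infty|\bra{e_k,A_se^{-yA_s}w}|\,dy\le\|E_s^+(\Lambda)e_k\|. \]
So the second term contributes at most $C\eps_0(\Lambda)$.
This proves the first inequality with $\eps(\Lambda)=C(\Lambda^{-1/2}+\eps_0(\Lambda))$.

For the second inequality take $\xi=\Pi_+\eta$, so that $(D\xi)_y=-\partial_y\xi_y$,
and use $e^{yA_s}w$ with $w\in\ran E_s^-(\Lambda)$.
\end{proof}

\begin{prop}\label{prop:tight}
For $s,t\in[-1/2,1/2]$ and $\Lambda'\ge\Lambda\ge1$,
\begin{equation}\label{eq:tight}
 \|E_t^+(\Lambda')\psi(t)\|\le\|E_s^+(\Lambda)\psi(s)\|+3\eps(\Lambda)
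 +C\Lambda\big(|t-s|^{1/2}+1/\Lambda'\big).
\end{equation}
\end{prop}

\begin{proof}
Write the component of $\eta_+(s)$ with energies in $[-\Lambda,\Lambda]$ as $R(s)v$. Then $\|v\|\le C\Lambda$.
The function $d=\eta_+-\theta Rv$ lies in $\dom\bar K$, and $\|\bar Kd\|_0\le C\Lambda$.
Since $\eta_+(s)=\psi(s)-\eta_-(s)$, Lemma \ref{lem:point} gives
\[ \|d(s)\|\le\|E_s^+(\Lambda)\psi(s)\|+2\eps(\Lambda). \]
By \eqref{eq:energy}, $\|d(t)\|\le\|d(s)\|+C\Lambda|t-s|^{1/2}$.
Now apply $E_t^+(\Lambda')$ to $\psi(t)=\eta_-(t)+d(t)+R(t)v$, and use Lemma \ref{lem:point} once more.
\end{proof}

\sub{Proof of Theorem \ref{Thm:exact}.}
Suppose first that there are finitely many singular times.
By additivity, Proposition \ref{prop:regular} and time reversal, it suffices to consider
an interval $[s,0]$ in a local model such that $\nu=m\ge0$ on $[-1,0)$.
Solutions have constant inner products on $[s,0)$.
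So $\ZZ^+=0$, and by Proposition \ref{prop:lower} we only need to show that $\dim\ZZ^-\le m$.

Let $\psi(0)=0$, and extend $\psi$ to a solution on $[-1,1]$.
By \eqref{eq:int}, $R(t)\psi(t)\to0$ as $t\to0$.
So the component of $\psi(t)$ with energies in any fixed interval $(0,\Lambda']$ tends to zero.
By \eqref{eq:tight} with initial time $0$, the component with energies above $\Lambda'$
is arbitrarily small when $\Lambda'$ is large and $t$ is close to $0$.
Hence the distance from $\psi(t)$ to the negative spectral subspace of $A_t$ tends to zero as $t\uparrow0$.
This subspace has dimension $m$, so there are at most $m$ orthonormal lost solutions.

Suppose now that singular times accumulate at a point, and take a local model there.
Then $\nu\le n$, and $\nu$ has infinitely many discontinuities in $I$.
If $s<t$ and $\nu(s)>\nu(t)$, then a positive number of eigenvalues escape at some time in $(s,t]$.
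Indeed, start from a point where $\nu$ attains its maximum on $[s,t]$, and take the first later time at which $\nu$ is smaller.
If there were only finitely many such escape times, $\nu$ would be nondecreasing between them,
and would have finitely many discontinuities.
So there are infinitely many, and $\dim\ZZ^-=\infty$ by Proposition \ref{prop:lower} and additivity.
Time reversal gives $\dim\ZZ^+=\infty$. \hfill$\square$

\begin{rem}
In a local model, $\nu(t)$ is the negative index of the form
$v\mapsto\inf_{Qu=v}\bra{R(0)u,u}+\bra{B(t)v,v}$ on $\NN$.
For a real analytic path this is an analytic Hermitian matrix function near $t=0$, so singular times are isolated.
\end{rem}

\sub{Proof of Theorem \ref{Thm:index}.}
Cut the interval into pieces $[s,t]$ on each of which at most one endpoint, and no other time, is singular.

Suppose that only $t$ may be singular.
By Theorem \ref{Thm:exact}, the forward solution is unique and has constant norm on $[s,t)$.
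By Proposition \ref{prop:exist}, the map $\psi(s)\mapsto\psi(t)$ is a contraction,
and every vector $v$ has a preimage of norm at most $\|v\|$.
So this map is a coisometry. Its kernel has dimension $m^-(t)$.

Suppose that only $s$ is singular.
By time reversal, the map $W\colon\psi(t)\mapsto\psi(s)$ is a coisometry with kernel of dimension $m^+(s)$,
and solutions have constant norm on $(s,t]$.
A solution is right continuous at $s$ if and only if $\|\psi(t)\|=\|\psi(s)\|$, that is, $\psi(t)=W^*\psi(s)$.
So $U(t,s)=W^*$ is an isometry of index $-m^+(s)$.

Composing these maps proves everything except the last formula.
Let $\mu$ be a level below the essential spectrum.
In a local model whose zero level is below $\mu$,
the number of eigenvalues between the two levels changes by minus the spectral flow through $\mu$,
and $\nu$ changes by $m^+-m^-$.
Over a loop the total number of eigenvalues below $\mu$ does not change.
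So $\spf(A_t)=m^+(I)-m^-(I)$. \hfill$\square$

\section{Index formula for families of loops}\label{sec:family}

\sub{Decreasing loops.}
Let $\mu$ be a real point of the resolvent set of $A_t$, and put $G=(A_t-\mu)(A_t+i)^{-1}$.
This operator is invertible, and
\[ i\kappa^{-1}\dot\kappa=2\,G^*\,\frac d{dt}(A_t-\mu)^{-1}\,G . \]
So for a decreasing path, $\dot R$ is positive definite on $\NN$ on the interval $[-1,1]$ of any local model.
Then $\nu$ is nonincreasing, singular times are isolated, and no eigenvalues arrive.
Exactly $\nu(s)-\nu(t)$ eigenvalues escape during $(s,t]$.
By the previous section, forward solutions are unique and all the operators $U(t,s)$ are coisometries.

\sub{Dependence on the parameter.}
In the setting of Theorem \ref{Thm:family}, let $(x_j,t_j)\to(x,t_0)$ in $X\times[0,1]$. Put
\[ U_j=U_{x_j}(t_j,0),\qquad U=U_x(t_0,0),\qquad A_j=A_{x_j,t_j}. \]
Fix a level $\mu$ below the spectrum of $A_{x,t_0}$,
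and let $P_j$ be the spectral projection of $A_j$ for $(-\infty,\mu)$.

\begin{lem}\label{lem:param}
The following statements hold.
\begin{enumerate}
\item $U_j^*\to U^*$ strongly.
\item $\dim\ker U_j+\rank P_j=\dim\ker U$ for large $j$.
\item $(1-P_j)U_jv\to0$ for every $v\in\ker U$.
\end{enumerate}
\end{lem}

\begin{proof}
We use local models for the loop $x$, and the same shifts and rescalings for the loops $x_j$.

1. Lemma \ref{lem:limit} and forward uniqueness give $U_j\to U$ weakly.
Isometries that converge weakly to an isometry converge strongly.

2. Let $s$ be a time near which $\nu$ is constant.
For small $\sigma>0$ and large $j$ we have $R_x(s-\sigma)\le R_{x_j}(s)\le R_x(s+\sigma)$,
because all the differences act in $\NN$ and $\dot R_x$ is positive definite there.
So $\nu_j(s)=\nu(s)$, where $\nu_j$ is the counting function of the loop $x_j$.
This equality also holds at the initial time, where the operators coincide.
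Cut $[0,t_0]$ at such times into pieces lying in local models, the last of them centered at $t_0$.
On all pieces but the last, the two loops have the same number of escapes.
On the last piece the numbers are $\nu(s)-\rank P_j$ and $\nu(s)$.

3. Let $\|v\|\le1$, $\psi_j(t)=U_{x_j}(t,0)v$ and $\psi(t)=U_x(t,0)v$.
Extend these to solutions on a neighborhood of $[0,1]$, bounded by $1$.
Call an open interval regular if it contains no singular times of the loop $x$.
By part 2, $\|\psi_j\|$ is constant on each compact subinterval of a regular interval for large $j$.
Before the first positive singular time, $\|\psi_j\|=\|\psi\|=\|v\|$ for large $j$,
so there $\psi_j(t_j)\to\psi(t)$ in norm whenever $t_j\to t$.

We continue by induction over the singular times.
Take a local model at a positive time, and suppose that $\psi_j(s)\to\psi(s)$ in norm for all small $s<0$.
Let $\alpha>0$. By \eqref{eq:tight} for $\psi$ with initial time $0$, there is $\Lambda$ such that
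\[ \|E_s^+(\Lambda/2)\psi(s)\|+3\eps(\Lambda)<\alpha\quad\text{for all small }s . \]
Fix such an $s<0$ with $C\Lambda|2s|^{1/2}<\alpha$, and then $\Lambda'\ge\Lambda$ with $C\Lambda/\Lambda'<\alpha$.
Denote the spectral projections for $x_j$ by $E^+_{j,t}$.
Convergence of resolvents gives
$\limsup_j\|E_{j,s}^+(\Lambda)\psi_j(s)\|\le\|E_s^+(\Lambda/2)\psi(s)\|$.
Since \eqref{eq:tight} holds uniformly in $j$,
\begin{equation}\label{eq:unif}
 \limsup_j\ \sup_{|t|\le|s|}\|E_{j,t}^+(\Lambda')\psi_j(t)\|\le3\alpha .
\end{equation}

A continuous compactly supported function of $A_{x,t}$ is compact and depends continuously on $(x,t)$.
So such functions turn the weak convergence of $\psi_j$ into norm convergence.
At the time $t=|s|$ the operators of the loops $x_j$ are positive for large $j$,
and \eqref{eq:unif} gives $\limsup_j\|\psi_j(t)\|\le\|\psi(t)\|+3\alpha$.
Neither side depends on $t$ in the regular interval that follows the center of the model.
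As $\alpha$ is arbitrary, $\psi_j\to\psi$ in norm on that interval. This completes the induction.

Thus \eqref{eq:unif} holds in a local model at $t_0$ if $t_0>0$.
If $v\in\ker U$, then $\psi_j(t_j)\to0$ weakly, so its components of bounded energy tend to zero.
Together with \eqref{eq:unif} this proves part 3. For $t_0=0$ there is nothing to prove.
\end{proof}

\sub{Proof of Theorem \ref{Thm:family}.}
Let $V_{x,t}=U_x(t,0)^*$, and let $N_{x,t}=1-V_{x,t}V_{x,t}^*$ be the projection onto $\ker U_x(t,0)$.
With $g$ from \eqref{eq:g}, define the compact self-adjoint operators
\[ Y_{x,t}=N_{x,t}+V_{x,t}\,g(A_{x,t})\,V_{x,t}^* . \]
We claim that $Y$ is norm continuous. In the notation of Lemma \ref{lem:param},
\[ Y_{x_j,t_j}=U_j^*\big(g(A_j)-P_j\big)U_j+\big(1-U_j^*(1-P_j)U_j\big). \]
The function $g-1_{(-\infty,\mu)}$ vanishes at $\pm\infty$ and is continuous away from $\mu$.
So $g(A_j)-P_j$ converges in norm to the compact operator $g(A_{x,t_0})$.
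By part 1 of the lemma, the first summand converges in norm to $U^*g(A_{x,t_0})U$.
The second summand is a projection.
By part 2 its rank equals $\dim\ker U$, and by part 3 it converges to the identity on $\ker U$.
So it converges in norm to $N_{x,t_0}$, which proves the claim.

Let $A_0=A_{x,0}=A_{x,1}$.
The projections $N_x=N_{x,1}=Y_{x,1}-V_{x,1}g(A_0)V_{x,1}^*$ depend continuously on $x$.
So $\ker U$ is a vector bundle.

Extend the loops $u_{x,t}=\kappa(A_{x,t})$ to $-1\le t\le2$ by
\[ \exp(-2\pi i(1+t)g(A_0))\ \text{ on }[-1,0],\qquad \exp(-2\pi i(2-t)g(A_0))\ \text{ on }[1,2]. \]
The extended loops begin and end at $1$, and they still represent $\ind A_L$.
Extend $V$ so that it is constant in $t$ on the two added intervals.
The isometries $W_\alpha=(\cos\alpha)\oplus(\sin\alpha)V\colon H\to H\oplus H$ are strongly continuous,
and $u-1$ is compact.
So $1+W_\alpha(u-1)W_\alpha^*$, $0\le\alpha\le\pi/2$, is a homotopy of families of loops in $\mathcal U_K$.
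Hence $u'=1+V(u-1)V^*$ also represents $\ind A_L$.

Now $u'=\exp(-2\pi iY)$, where $Y$ is extended by $(1+t)g(A_0)$ on $[-1,0]$
and by $N_x+(2-t)Vg(A_0)V^*$ on $[1,2]$.
Thus $Y$ is a continuous family of paths of compact self-adjoint operators from $0$ to $N_x$.
Deform it linearly, with fixed endpoints, to the straight paths.
After reparametrization by $[0,1]$, the family $u'$ becomes $\exp(-2\pi itN_x)$,
whose class is $-\beta[\ker U]$. \hfill$\square$

\section{Carleman type operators}\label{sec:examples}

\sub{Deficiency indices $(1,1)$.}
\begin{prop}
If $n=1$, then \eqref{eq:Carleman} holds.
\end{prop}

\begin{proof}
We use the standard properties of Weyl functions, see \cite[Chapter 14]{S}.
Choose a boundary triplet $(\C,\Gamma_0,\Gamma_1)$, and let $A_0$ be the extension with domain $\ker\Gamma_0$.
For nonreal $z$, let $\xi_z\in\ker(A^*-z)$ satisfy $\Gamma_0\xi_z=1$, and put $M(z)=\Gamma_1\xi_z$.
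Then $M$ is holomorphic, $M(\bar z)=\overline{M(z)}$, and
\[ \|\xi_z\|^2=\Im M(z)/\Im z,\qquad \xi_z=(A_0-i)(A_0-z)^{-1}\xi_i . \]
The von Neumann decomposition $\dom A^*=\dom A\oplus\C\xi_{\tau+i}\oplus\C\xi_{\tau-i}$
is orthogonal for the graph norm of $A^*-\tau$. So for some $c>0$
\[ h(\tau)\ge c\,\frac{\Im M(\tau+i)}{1+|M(\tau+i)|^2}. \]

Suppose that $h$ is integrable on $(0,\infty)$.
By the Schwarz--Pick lemma, $|M'(\tau+i)|\le\Im M(\tau+i)$.
So the curve $M(\tau+i)$, $\tau\ge0$, has finite spherical length and converges on the Riemann sphere.
The triplet $(\C,\Gamma_1,-\Gamma_0)$ has the Weyl function $-1/M$, so we may assume that the limit is finite.
Then
\[ \infty>\int_0^\infty\Im M(\tau+i)\,d\tau
  =\int_0^\infty\!\!\int\frac{1+\lambda^2}{1+(\lambda-\tau)^2}\,d\mu(\lambda)\,d\tau, \]
where $\mu$ is the spectral measure of $A_0$ at the vector $\xi_i$.
Since $A_0$ is bounded below, this gives $\int(1+\lambda^2)\,d\mu<\infty$.
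So $\xi_i\in\dom A_0$, which contradicts $\Gamma_0\xi_i=1$.
\end{proof}

\sub{Quasimodes.}
\begin{lem}\label{lem:quasi}
Let $a_1,\dots,a_{2n}$ be a basis of $\VV$.
Suppose that for every $\tau\ge1$ there are $w_l\in\dom A^*$ with
$\gamma w_l=a_l$ and $\|w_l\|+\|(A^*-\tau)w_l\|\le C\sqrt\tau$.
Then $h(\tau)\ge c/\tau$ for $\tau\ge1$, so \eqref{eq:Carleman} holds.
\end{lem}

\begin{proof}
The symplectic form of $\VV$ takes the value $\bra{(A^*-\tau)\xi,w_l}-\bra{\xi,(A^*-\tau)w_l}$
on the pair $(\gamma\xi,a_l)$.
Since the form is nondegenerate, $\|\gamma\xi\|^2\le C\tau(\|\xi\|^2+\|(A^*-\tau)\xi\|^2)$.
\end{proof}

\sub{Example: quantum graphs.}
Let $A$ be the minimal operator $-d^2/dr^2+q$ on a finite collection of intervals and half-lines,
with $q$ real and bounded.
The boundary values are the values of a function and of its derivative at the ends of the edges.
Let $r$ be the distance to one of the ends,
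and let $\theta(r)$ be a cutoff with small support, equal to $1$ near $r=0$.
With $k=\sqrt\tau$, the functions
\[ \theta(r)\cos kr,\qquad \theta(r)\,k^{-1}\sin kr, \]
taken for all ends, satisfy the hypothesis of Lemma \ref{lem:quasi}.

So Theorems \ref{Thm:exact} and \ref{Thm:index} apply to all smooth paths of vertex conditions,
including those that change the graph.
Theorem \ref{Thm:family} applies when all edges have finite length.

\sub{Example: point interactions.}
Let $\Omega$ be an open subset of $\R^2$ or $\R^3$, and let $q$ be real and bounded.
Let $A$ be the restriction of the Dirichlet realization of $-\Delta+q$
to the functions vanishing at finitely many given points of $\Omega$.
Let $r$ be the distance to one of these points.
The boundary values there are the coefficient of $1/r$, or of $\log r$ in dimension two,
and the constant term \cite{AGHH}.

In dimension three we multiply a cutoff $\theta(r)$ by $r^{-1}\cos kr$ and by $(kr)^{-1}\sin kr$.
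In dimension two we multiply it by the Bessel function $J_0(kr)$ and by
\[ \tfrac\pi2Y_0(kr)-\big(\log(k/2)+\gamma_E\big)J_0(kr)=\log r+o(1), \]
where $\gamma_E$ is Euler's constant.
These functions solve $-\Delta w=\tau w$ for $r>0$, and their boundary values do not depend on $k$.
They are bounded in $L^2(\supp\theta)$, and their gradients are $O(k)$ on $\supp\nabla\theta$.
So Lemma \ref{lem:quasi} applies, and Theorems \ref{Thm:exact} and \ref{Thm:index} hold for $A$.
If $\Omega$ is bounded, Theorem \ref{Thm:family} holds as well.

\end{document}
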